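\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\vs}{\vec\sigma}
\newcommand{\vac}{|0\rangle}

\begin{document}

\title{An elementary proof of the off-diagonal Bethe ansatz solution of the open XXX spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the inhomogeneous $T$-$Q$ description of the XXX
spin chain with unparallel boundary fields. A one-site recursion shows that
the transfer matrix generates all states from the state with all spins up.
It follows that the functional relations characterize the spectrum. A count
of unknowns then supplies the $Q$-functions of every eigenvalue, in each of
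the parametrizations of Cao, Yang, Shi and Wang. The argument applies
directly to the homogeneous chain.

\medskip\noindent{\it PACS:} 75.10.Pq, 02.30.Ik
\end{abstract}

\section{Introduction}

The Heisenberg chain remains integrable when arbitrary magnetic fields act on
its two end spins \cite{Skl,dVG}. Unparallel fields, however, destroy the
$U(1)$ symmetry, and the state with all spins up is then no longer an
eigenstate. Cao, Yang, Shi and Wang \cite{CYSW} solved the model by deriving
quadratic functional relations for the eigenvalues of the transfer matrix
(see also \cite{FSW}) and satisfying them with a $T$-$Q$ relation that
contains an extra term. Their derivation uses the exchange relations of the
reflection algebra and assumes that a certain overlap is nonzero. The
functional relations were lifted to operator identities in \cite{CYSW2}.

The $T$-$Q$ relation of \cite{CYSW} depends on a sign and an integer $M$, and
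its completeness was left as a conjecture. Nepomechie \cite{Nep} proposed
that $M=0$ and one sign suffice. Kitanine, Maillet and Niccoli \cite{KMN}
proved this for generic inhomogeneities by separation of variables (SoV); see
also \cite{KMNT}. Maillet and Niccoli \cite{MN} simplified the SoV basis by
generating it with the transfer matrix, and used large inhomogeneities to
show that it is a basis for almost all parameters. The shortest argument
known to us is that of \cite{CYSW3}, written for the XXZ chain, which
combines B\'ezout's theorem with interpolation. It takes for granted that the
spectrum is nondegenerate and that a linear system for $Q$ is solvable, and
it treats the homogeneous chain by analogy.

Here we consider the Hamiltonian\footnote{In the Hamiltonian of \cite{CYSW}
the sites are numbered from the other end. Our transfer matrix is the same as
theirs.}
\begin{equation}\label{H}
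H=\sum_{j=1}^{N-1}\vs_j\cdot\vs_{j+1}+\frac1p\,\sigma_1^z
+\frac1q\,(\sigma_N^z+\xi\sigma_N^x)
\end{equation}
and its inhomogeneous transfer matrix. We prove the solution of \cite{CYSW},
together with its completeness for each fixed $M$ and sign, by two counts of
dimensions. First, the functional relations define an algebra of dimension at
most $2^N$, and this algebra generates the $2^N$-dimensional state space from
one vector. The two are therefore isomorphic, so every solution is an
eigenvalue. Second, the $Q$-functions have $N$ projective parameters and must
obey only $N$ conditions. They therefore exist, and a leading coefficient
forces the extra term. Neither count needs distinct inhomogeneities.

Several ingredients have precedents. The use of unitarity in
Lemma~\ref{L2} follows \cite{CYSW2}. Generating states with the transfer
matrix is the idea of \cite{MN}. For closed chains, the state space was
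identified with an algebra of relations in \cite{MTV,CLV}. Four-component
matrix product forms of the conserved charges appear in \cite{Kat,FGVV}.
Linear systems for $Q$ are used in \cite{KMN,CYSW3}, and as we recall, a
version with one spare unknown occurs in the SoV literature \cite{KMNT0}. Our
contribution lies in the two one-site inductions (Lemmas~\ref{L1} and
\ref{L3}) and in the uniform construction of the $Q$-functions.

Section 2 fixes the notation, and Section 3 derives the recursion. Section 4
contains the two theorems and their proofs. Section 5 gives the energies of
(\ref{H}), and Section 6 compares the proof with earlier ones. The dimension
bound is proved in Appendix A.

\section{Transfer matrix}

Let $\HH_k=(\mathbb C^2)^{\otimes k}$ be the space of the first $k$ sites,
and let $\vac\in\HH_k$ be the state with all spins up. The index $0$ labels
an auxiliary copy of $\mathbb C^2$. With the permutation
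$P_{ij}=\frac12(1+\vs_i\cdot\vs_j)$, the R-matrix $R_{ij}(u)=u+P_{ij}$
satisfies $R_{ij}(u)R_{ij}(-u)=1-u^2$ and the Yang-Baxter equation
\begin{equation}\label{YBE}
R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v).
\end{equation}
The K-matrices are
\[
K^-(u)=p+u\sigma^z,\qquad K^+(u)=q+(u+1)\,\vec n\cdot\vs,\qquad
\vec n=(\xi,0,1).
\]
For complex inhomogeneities $\theta_1,\dots,\theta_N$, the double-row
monodromy matrices and the transfer matrix are defined by
$\TT_0^{(0)}(u)=K_0^-(u)$ and
\begin{equation}\label{T}
\TT_0^{(k)}(u)=R_{0k}(u-\theta_k)\,\TT_0^{(k-1)}(u)\,R_{0k}(u+\theta_k),
\qquad \tau(u)=\tr_0K_0^+(u)\TT_0^{(N)}(u).
\end{equation}
The only theorem on integrable chains that we quote is the commutativity
$[\tau(u),\tau(v)]=0$ \cite{Skl,dVG}. An \emph{eigenvalue} is a polynomial
$\Lambda(u)$ such that $\langle\Psi|\tau(u)=\Lambda(u)\langle\Psi|$ for some
$\langle\Psi|\ne0$ independent of $u$.

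We write $\bar f(u)=f(-u)$ and $x=u(u+1)$. The polynomials in $x$ are exactly
the polynomials in $u$ that are invariant under the crossing $u\to-u-1$. Fix
a square root $s=\sqrt{1+\xi^2}$ and a sign $\pm$, and put
\begin{gather}
Z(u)=u\prod_{j=1}^N(u^2-\theta_j^2),\\
a(u)=\frac{2(u\pm p)(su\pm q)}{2u+1}\,Z(u+1),\qquad d(u)=a(-u-1).
\end{gather}
Note that $Z$ is odd and divides $(2u+1)d(u)$. The quantum determinant is the
even polynomial $\Delta_q=(1-4u^2)\,a\bar a$, that is,
\begin{equation}\label{Delta}
\Delta_q(u)=4(1-u^2)(p^2-u^2)(q^2-s^2u^2)
\prod_{j=1}^N\big(1-(u-\theta_j)^2\big)\big(1-(u+\theta_j)^2\big).
\end{equation}

We call the parameters \emph{regular} if
\begin{equation}\label{reg}
\xi\ne0\quad\text{and}\quad Z(u)\text{ is coprime to }(u+p)(su+q)Z(u+1).
\end{equation}
Then no two of the numbers $0,\pm\theta_j$ differ by $1$, so none of them is
$\pm\frac12$ or $\pm1$. Hence $2u+1$, $a$ and $\bar a$ are invertible modulo
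$Z$, for either sign. Whenever $pq\xi\neq0$, both generic $\theta_j$ and
$\theta_1=\dots=\theta_N=0$ are regular.

\section{Recursion relations of the monodromy matrix}

Let $X=A+u\,\vec b\cdot\vs_0$, where $A$ and $\vec b$ act on $\HH_{k-1}$, and
let $P=P_{0k}$. Then
\[
R_{0k}(u-\theta_k)XR_{0k}(u+\theta_k)
=(u^2-\theta_k^2)X+u(PX+XP)+\theta_k[P,X]+PXP,
\]
and the Pauli algebra gives
\begin{gather*}
PX+XP=A(1+\vs_0\cdot\vs_k)+u\,\vec b\cdot(\vs_0+\vs_k),\\
[P,X]=iu\,(\vs_k\times\vec b)\cdot\vs_0,\qquad PXP=A+u\,\vec b\cdot\vs_k .
\end{gather*}
Therefore $\TT_0^{(k)}=A_k+u\,\vec b_k\cdot\vs_0$, where $A_0=p$,
$\vec b_0=(0,0,1)$ and
\begin{equation}\label{rec}
\begin{aligned}
A_k&=(x+1-\theta_k^2)A_{k-1}+x\,\vec b_{k-1}\cdot\vs_k,\\
\vec b_k&=(x-\theta_k^2)\,\vec b_{k-1}+A_{k-1}\vs_k
+i\theta_k\,\vs_k\times\vec b_{k-1}.
\end{aligned}
\end{equation}
So $A_k$ and $\vec b_k$ are polynomials in $x$ of degree at most $k$. The
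coefficient of $x^k$ in $\vec b_k$ is $(0,0,1)$, and
$A_N=p\prod_j(1-\theta_j^2)$ at $x=0$. Taking the trace in (\ref{T}), we get
\begin{equation}\label{shape}
\tau(u)=2qA_N+2x\,\vec n\cdot\vec b_N
=a(0)+\sum_{j=1}^N\tau_j\,x^j+2x^{N+1}
\end{equation}
with commuting operators $\tau_j$. This formula contains the crossing
symmetry, the initial condition and the asymptotic behavior of $\tau(u)$.

The upper right entry of $\TT_0^{(k)}$ is $uB_k$, where $B_k=b_k^x-ib_k^y$.
With $\sigma^-=\frac12(\sigma^x-i\sigma^y)$, the recursion (\ref{rec}) gives
\begin{equation}\label{B}
B_k=(x-\theta_k^2+\theta_k\sigma_k^z)\,B_{k-1}
+2\,(A_{k-1}-\theta_kb_{k-1}^z)\,\sigma_k^- .
\end{equation}

\begin{Lemma}\label{L1}
For regular parameters, the vectors $\tau(u_1)\cdots\tau(u_m)\vac$, with
$m\ge0$ and $u_i\in\mathbb C$, span $\HH_N$.
\end{Lemma}

\begin{proof}
We first show by induction that the span $S_k$ of the vectors
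$B_k(u_1)\cdots B_k(u_m)\vac$ is $\HH_k$. This is trivial for $k=0$. At
$u=-\theta_k$, the first term of (\ref{B}) annihilates $\vac$, and
$A_{k-1}-\theta_kb_{k-1}^z$ is the upper left entry of $\TT_0^{(k-1)}$. Since
$R(v)$ multiplies $|\!\uparrow\uparrow\rangle$ by $v+1$,
\[
B_k(-\theta_k)\vac=2(p-\theta_k)\prod_{j<k}\big((1-\theta_k)^2-\theta_j^2\big)\;
\vac\otimes|\!\downarrow\rangle .
\]
The coefficient is nonzero by (\ref{reg}). By (\ref{B}), the subspace
$\HH_{k-1}\otimes|\!\downarrow\rangle$ is invariant under $B_k$. On this
subspace, and on the quotient by it, $B_k$ acts as $B_{k-1}$ times a nonzero
scalar polynomial. By induction $S_k$ contains the subspace and maps onto the
quotient, so $S_k=\HH_k$.

The matrix $\TT_0^{(N)}$ commutes with $\sigma_0^z+\dots+\sigma_N^z$. Hence
$B_N$ raises the number of down spins by one, and $\tau-\xi xB_N$ does not
raise it. So $\tau(u_1)\cdots\tau(u_m)\vac$ equals
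$\prod_i\xi u_i(u_i+1)$ times $B_N(u_1)\cdots B_N(u_m)\vac$, up to states
with fewer than $m$ down spins. Induction on $m$ finishes the proof.
\end{proof}

\section{Functional relations and the $T$-$Q$ relation}

\begin{Lemma}\label{L2}
For all values of the parameters,
\begin{equation}\label{op}
(1-4u^2)\,\tau(u)\tau(-u)\equiv\Delta_q(u)\pmod{uZ(u)}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $X(u)=\TT_N^{(N-1)}(u)$ be the monodromy matrix of the first $N-1$ sites,
with site $N$ as its auxiliary space, and let
\[
\kappa(u)=\tr_0K_0^+(u)(2uP_{0N}+1)=2(1+u)(q+u\,\vec n\cdot\vs_N).
\]
Since $R_{0N}(0)=P_{0N}$, definition (\ref{T}) gives
\[
\tau(\theta_N)=X(\theta_N)\kappa(\theta_N),\qquad
\tau(-\theta_N)=\kappa(-\theta_N)X(-\theta_N).
\]
Now $\kappa\bar\kappa=4(1-u^2)(q^2-s^2u^2)$, and unitarity gives
\[
X\bar X=(p^2-u^2)\prod_{j<N}\big(1-(u-\theta_j)^2\big)\big(1-(u+\theta_j)^2\big).
\]
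By (\ref{Delta}), the two sides of (\ref{op}) thus agree at $u=\theta_N$.

Take generic inhomogeneities. By (\ref{YBE}), conjugating $\tau(u)$ by
$P_{j,j+1}R_{j,j+1}(\theta_j-\theta_{j+1})$ exchanges $\theta_j$ and
$\theta_{j+1}$. So the two sides agree at every $\theta_j$. They are even,
and they agree at $u=0$ by (\ref{shape}). Their difference is therefore
divisible by $uZ$. Its remainder on division by the monic polynomial $uZ$ is
polynomial in the $\theta_j$, so it vanishes for all $\theta_j$.
\end{proof}

Since $\tau(-u)=\tau(u-1)$, setting $u=\theta_j$ gives the identity
$\tau(\theta_j)\tau(\theta_j-1)=\Delta_q(\theta_j)/(1-4\theta_j^2)$ of
\cite{CYSW}. By (\ref{shape}) and (\ref{op}), every eigenvalue obeys the
functional relations
\begin{gather}
\Lambda(u)=a(0)+\sum_{j=1}^N\Lambda_j\,x^j+2x^{N+1},\label{F1}\\
(1-4u^2)\,\Lambda(u)\Lambda(-u)\equiv\Delta_q(u)\pmod{uZ(u)}.\label{F2}
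\end{gather}
Let $\mathcal A$ be the quotient of the polynomial ring
$\mathbb C[\Lambda_1,\dots,\Lambda_N]$ by the equations (\ref{F2}). Appendix
A proves the following bound by removing one site at a time.

\begin{Lemma}\label{L3}
For regular parameters, $\dim\mathcal A\le2^N$.
\end{Lemma}

\begin{Theorem}\label{T1}
For regular parameters, the eigenvalues of $\tau(u)$ are exactly the
solutions of (\ref{F1}) and (\ref{F2}). Each has a unique eigenvector up to
scale, and $\langle\Psi\vac\ne0$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{L2}, the map $f\mapsto f(\tau_1,\dots,\tau_N)\vac$ from
$\mathcal A$ to $\HH_N$ is well defined. It is onto by Lemma~\ref{L1}, hence
bijective by Lemma~\ref{L3}. For any solution $\Lambda$, the rule
\[
\langle\Psi|f(\tau_1,\dots,\tau_N)\vac=f(\Lambda_1,\dots,\Lambda_N)
\]
therefore defines a covector. It satisfies $\langle\Psi\vac=1$ and
$\langle\Psi|\tau_j=\Lambda_j\langle\Psi|$. Any eigenvector with eigenvalue
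$\Lambda$ obeys the same rule up to the factor $\langle\Psi\vac$.
\end{proof}

We turn to the $T$-$Q$ relation. Fix an integer $0\le M\le N/2$ and set
\begin{equation}\label{Q}
\begin{gathered}
Q(u)=\prod_{j=1}^{N-2M}(u-\lambda_j)(u+\lambda_j+1),\\
Q_2(u)=\prod_{j=1}^M(u-\nu_j)(u+\mu_j+1),\qquad Q_1(u)=Q_2(-u-1).
\end{gathered}
\end{equation}
The relation of \cite{CYSW} reads $\Lambda=Y/D$, where $D=QQ_1Q_2$ and
\begin{equation}\label{TQ}
\begin{split}
Y(u)={}&a(u)Q(u-1)Q_1(u-1)Q_1(u)+d(u)Q(u+1)Q_2(u+1)Q_2(u)\\
&+2(1-s)Z(u)Z(u+1).
\end{split}
\end{equation}
Both $D$ and $Y$ are crossing invariant, and an invariant function cannot
have a simple pole at $u=-\frac12$. So they are polynomials in $x$, with
leading terms $x^N$ and $2x^{2N+1}$. The \emph{Bethe ansatz equations} state
that $D$ divides $Y$. When the $N$ roots give distinct values of $x$, this
means
\begin{equation}\label{BAE}
Y(\lambda_j)=0,\qquad Y(\mu_j)=0,\qquad Y(\nu_j)=0,
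\end{equation}
which are the three families of equations in \cite{CYSW} with denominators
cleared.

\begin{Theorem}\label{T2}
Let the parameters be regular, and fix $M$ and the sign.
\begin{itemize}
\item[(i)] Every eigenvalue of $\tau(u)$ equals $Y/D$ for some solution of
the Bethe ansatz equations.
\item[(ii)] For every solution with $D$ coprime to $Z$, the polynomial $Y/D$
is an eigenvalue.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) Let $\Lambda$ be an eigenvalue. We claim that
\begin{equation}\label{W}
\Lambda W\equiv a\bar W\pmod Z
\end{equation}
imposes at most $N$ linear conditions on a polynomial $W$. In the ring
$\mathbb C[u]/(Z)$, of dimension $2N+1$, the element
$\Lambda\bar\Lambda=a\bar a$ is invertible. So $\iota(W)=(a/\Lambda)\bar W$
is a linear involution, and (\ref{W}) says $\iota(W)=W$. Multiplication by
$u$ anticommutes with $\iota$. Its kernel is spanned by the even polynomial
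$Z/u$, which $\iota$ fixes because $a(0)=\Lambda(0)$. It therefore embeds the
$(-1)$-eigenspace of $\iota$ in the $(+1)$-eigenspace. So the former has
dimension at most $N$, which is the claim.

Consequently (\ref{W}) has a solution $W=QQ_2\ne0$, where $Q$ is a polynomial
in $x$ of degree at most $N-2M$ and $Q_2$ is a polynomial in $u$ of degree
$m\le2M$. For $M=0$ or $M=N/2$, we are solving $N$ homogeneous linear
equations in $N+1$ unknowns. For other $M$, we use that a projective variety
of dimension $N$ meets the intersection of any $N$ hyperplanes
\cite[Theorem I.7.2]{Har}, applied to the Segre variety
$\mathbb P^{N-2M}\times\mathbb P^{2M}$.

Make $Q$ and $Q_2$ monic and put $Q_1(u)=Q_2(-u-1)$, so that
$\bar W(u)=Q(u-1)Q_1(u-1)$. Consider
\begin{equation}\label{Phi}
\Phi=Q_1\,(\Lambda W-a\bar W)-d(u)Q(u+1)Q_2(u+1)Q_2(u).
\end{equation}
Like $Y$, it is a polynomial in $x$. It is divisible by $Z(u)$ because of
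(\ref{W}), and by $Z(u+1)$ because of crossing. By (\ref{reg}) it is
divisible by their product, which has degree $4N+2$. On the other hand, the
leading term of $\Phi$ is
\[
2\big((-1)^m-s\big)\,u^{2N+2+\deg_uQ+2m},
\]
which is nonzero since $s^2\ne1$. The exponent is at most $4N+2$, with
equality only if $Q$ and $Q_2$ have their maximal degrees. Hence they do have
these degrees and factor as in (\ref{Q}), and $\Phi=2(1-s)Z(u)Z(u+1)$. This
is the equation $\Lambda D=Y$.

(ii) The quotient $\Lambda=Y/D$ is a polynomial in $x$ with leading term
$2x^{N+1}$. With $W=QQ_2$, reducing (\ref{TQ}) modulo $Z$ gives
$\Lambda\equiv a\bar W/W$. Thus $\Lambda(0)=a(0)$ and
$\Lambda\bar\Lambda\equiv a\bar a\pmod Z$. An even polynomial divisible by
the odd polynomial $Z$ is divisible by $uZ$. So (\ref{F1}) and (\ref{F2})
hold, and Theorem~\ref{T1} applies.
\end{proof}

The following remarks concern the hypotheses and the variants in \cite{CYSW}.

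1. The coprimality in (ii), tacit in \cite{CYSW}, cannot be dropped (compare
\cite{CYSW3}). For $N=1$, $\theta_1=0$ and $Q=x$, the quotient $Y/D$ is a
polynomial with the wrong value $-2pq$ at $u=0$. In (i) we do not assert that
the roots are distinct or avoid the zeros of $Z$.

2. For odd $N$, \cite{CYSW} also proposes $Q=1$ and $M=(N+1)/2$, with the
last term of (\ref{TQ}) multiplied by $x$. The theorem holds for this form as
well. The solutions $Q_2$ of (\ref{W}) of degree at most $N+1$ form a space
of dimension at least two, so we can also impose the homogeneous quadratic
condition $(\Phi/Z)(0)=0$. Then $xZ(u)Z(u+1)$ divides $\Phi$, and the rest of
the proof is unchanged.

3. Part (i) extends to all $\theta_j,p,q$ when $\xi\ne0$. Approach them by
regular parameters, triangularize $\tau(u)$ by unitary matrices, and pass to
a convergent subsequence. This exhibits each eigenvalue as a limit of
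eigenvalues at regular parameters. Scale the corresponding $Q$ and $Q_2$ to
unit norm and pass to a further subsequence. In the limit $Z(u)Z(u+1)$ still
divides $\Phi$, and the degree count applies as before.

4. Let $\xi=0$, $s=1$ and $M=0$, and keep the coprimality in (\ref{reg}). The
proof of (i) now gives $\deg\Phi<4N+2$, so $\Phi=0$. This is the ordinary
$T$-$Q$ relation for parallel fields.

\section{Homogeneous limit}

Set $\theta_j=0$ and let $pq\xi\ne0$. These parameters are regular, so
Theorems~\ref{T1} and \ref{T2} hold as they stand, with $Z=u^{2N+1}$. The
relation (\ref{F2}) becomes\footnote{The list in \cite{CYSW} stops at
$l=2N-1$. The equation $l=2N$ is needed to obtain $N$ nontrivial conditions.}
\begin{equation}
\frac{\partial^l}{\partial u^l}
\Big(\Lambda(u)\Lambda(u-1)-\frac{\Delta_q(u)}{1-4u^2}\Big)\Big|_{u=0}=0,
\qquad l=0,\dots,2N+1 .
\end{equation}
At $x=0$, the recursion (\ref{rec}) gives, for $k\ge1$,
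\[
A_k=p,\qquad \vec b_k=p\,\vs_k,\qquad
\partial_xA_k=\partial_xA_{k-1}+p+\vec b_{k-1}\cdot\vs_k .
\]
Hence $\tau(0)=2pq$ and $\tau'(0)=2pq\,(H+N)$. The energies are therefore
the numbers $E=\Lambda'(0)/\Lambda(0)-N$.

Since $D$ has degree $N$ in $x$, it vanishes to order at most $N$ at $u=0$.
So (\ref{TQ}) gives $\Lambda=a\bar W/W+O(u^{N+1})$ with $W=QQ_2$. Taking the
logarithmic derivative at $u=0$, we find
\[
E=N-1\pm\Big(\frac1p+\frac sq\Big)+2\sum_w\frac1w ,
\]
where $w$ runs over the nonzero roots of $W$, with multiplicity. When
$W(0)\ne0$, this reads
\begin{equation}\label{E}
E=N-1\pm\Big(\frac1p+\frac{\sqrt{1+\xi^2}}q\Big)
+\sum_{j=1}^{N-2M}\frac2{\lambda_j(\lambda_j+1)}
+\sum_{j=1}^M\Big(\frac2{\nu_j}-\frac2{\mu_j+1}\Big).
\end{equation}
This is the energy formula of \cite{CYSW}, with the sign $\pm$ restored in
the boundary term. For real $p,q,\xi,u$, the recursion (\ref{rec}) also shows
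that $\tau(u)$ is Hermitian. By Theorem~\ref{T1} it then has exactly $2^N$
distinct eigenvalue polynomials $\Lambda(u)$.

\section{Discussions}

We have obtained the functional relations, the $T$-$Q$ relation, the Bethe
ansatz equations and the energies of \cite{CYSW}, and shown that any one $M$
and one sign describe all eigenvalues. The recursion (\ref{rec}) replaces the
exchange relations of the reflection algebra. The nonzero overlap assumed in
\cite{CYSW} and the nondegeneracy assumed in the argument of \cite{CYSW3}
both follow from Lemma~\ref{L1}.

Compared with the SoV proofs \cite{KMN,KMNT,MN}, there is no separated basis
to construct, no asymptotic analysis in the inhomogeneities, and no linear
system that must be shown to be nonsingular. Generic inhomogeneities enter
the proofs of the two theorems only in checking the polynomial identity
(\ref{op}). For $M=0$, everything beyond the commutativity of the transfer
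matrices is linear algebra and division of polynomials.

\section*{Appendix A: Proof of Lemma \ref{L3}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Put $g=\sum_{j=1}^N\Lambda_jx^{j-1}$, regarded as a polynomial in $u$. The
equations (\ref{F2}) have degree at most two in the $\Lambda_j$. Their
quadratic parts state that $uZ$ divides $(1-4u^2)\,u^2(u^2-1)\,g\bar g$. By
(\ref{reg}), this is equivalent to
\begin{equation}\label{G}
g\bar g\equiv0\pmod{\textstyle\prod_{j=1}^N(u^2-\theta_j^2)}.
\end{equation}
Let $G_N$ be the graded algebra defined by the homogeneous equations
(\ref{G}), with $G_0=\mathbb C$. In $\mathcal A$, each quadratic part equals
a polynomial of lower degree. By induction on the degree, monomials that span
$G_N$ therefore also span $\mathcal A$. It remains to prove
$\dim G_N\le2\dim G_{N-1}$.

Let $\gamma_\pm\in G_N$ be the values of $g$ at $u=\pm\theta_N$. By (\ref{G})
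we have $\gamma_+\gamma_-=0$, so $\gamma_+G_N$ is a quotient of
$G_N/(\gamma_-)$. Thus
\[
\dim G_N\le\dim G_N/(\gamma_+)+\dim G_N/(\gamma_-).
\]
In $G_N/(\gamma_\pm)$, write $\theta=\pm\theta_N$. Then
$g=(x-\theta^2-\theta)h$, where $h$ has degree less than $N-1$ in $x$, and
\[
g\bar g=(u^2-\theta_N^2)\big(u^2-(\theta+1)^2\big)\,h\bar h .
\]
The first factor is monic and cancels from (\ref{G}). The second is coprime
to $\prod_{j<N}(u^2-\theta_j^2)$ by (\ref{reg}). So $h$ satisfies the
equations of $G_{N-1}$. Its coefficients generate $G_N/(\gamma_\pm)$, which
is therefore a quotient of $G_{N-1}$. \qed

\end{document}
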